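\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\title{Multifractal analysis of plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\dig}{{\mathscr A}}
\newcommand{\past}{{\mathscr P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We prove Mandelbrot's rule on sections of multifractals for all
quasi-Bernoulli measures of full support on the unit cube of~$\R^d$.
If such a measure has dimension larger than~$m$ and spectrum~$f$, then
its section by almost every plane of codimension~$m$ meeting the cube
satisfies the multifractal formalism at every exponent, with spectrum
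$f(\beta+m)-m$. The exponents for which this number is negative do not
occur, and the moments of the mass of the section obey the criterion
of Kahane and Peyri\`ere. For an arbitrary measure having a Gibbs
measure at some $q\in(1,2]$, we prove the rule at the corresponding
exponent.
\end{abstract}

\maketitle

\section{Introduction}

The multifractal formalism attaches to a measure~$\mu$ on~$\R^d$ a
convex function~$\tau$, and predicts that the set~$X_\mu(\alpha)$ of
points with local H\"older exponent~$\alpha$ has
dimension~$\tau^*(\alpha)$, the Legendre transform of~$\tau$.
Olsen~\cite{olsen} put it in the language of geometric measure theory,
and conditions for its validity are given in~\cite{bbh,bp}. In the
experiments from which it originates, however, one does not
observe~$\mu$. Turbulent dissipation is recorded along a line, and its
spectrum in space is inferred from the rule that a typical section of
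codimension~$m$ has the spectrum
\begin{equation}\label{rule}
\beta\longmapsto \tau^*(\beta+m)-m
\end{equation}
(see~\cite[\S2.4.2]{ms}). Mandelbrot~\cite{m74,m90} predicted moreover
that the exponents for which~\eqref{rule} is negative are absent from a
typical section, that this ``negative dimension'' measures their
rarity, and that the high moments of the mass of a section may diverge.
He modelled a section by a cascade with independent weights, and for
this model his criterion on moments was proved by Kahane and
Peyri\`ere~\cite{kp}.

For the actual sections of a given measure no independence is
available. The theorems of Marstrand and Mattila (see~\cite{mattila})
give the dimension of the sections of the set~$X_\mu(\alpha)$, but not
the exponent of the sliced measure at its points. This exponent has
been studied at $\mu$-typical points~\cite{jjl}, which accounts for one
value of~$\alpha$. Inequalities between the multifractal functions of a
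measure and those of its sections are discussed in~\cite{fo,olsen2},
and the companion problem for projections in~\cite{hk,bb}. The
potential theoretic method does not reach moments of order $q>2$ or
$q<0$. To our knowledge, the spectrum of a typical section was not
known even for multinomial measures on the square.

Here, we establish the rule and the three predictions, in every
dimension and codimension, for the quasi-Bernoulli measures
of~\cite{bmp} which have full support and dimension larger than~$m$.
Multinomial measures and Gibbs measures of H\"older potentials on the
full shift are quasi-Bernoulli. For almost every plane meeting the
cube, and for all~$\beta$ simultaneously, the exponent~$\beta$ occurs
in the section if and only if~\eqref{rule} is nonnegative, and
then~\eqref{rule} is both the Hausdorff and the packing dimension of
the level set (Theorem~\ref{main}). We also compute Olsen's
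functions~$b$ and~$B$ of the section. In the last section, we show that
for $1<q\le2$ the rule requires no self-similarity at all
(Theorem~\ref{general}).

The main point is to control the positive and the negative moments of
the mass of a section. Both are derived from the fact that, in a
Diophantine direction, no ergodic measure loses more dimension under
projection than it has to (Proposition~\ref{ergodic}). For $m=1$ this
fact is due to Jordan and Rapaport~\cite{jr}, who rely on Hochman's
inverse theorem~\cite{hochman}; we give a direct proof, by a martingale
argument, valid for all~$m$. For multinomial measures in the plane, the
finiteness of the positive moments is a theorem of
Shmerkin~\cite{shmerkin}; see~\cite{cs} for related results in higher
dimension. The negative moments require a lower bound valid on
\emph{every} plane of the given direction (Proposition~\ref{count}).
The closest result we know of is that of Jiang and Xi~\cite{jx} on
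lines through planar Cantor dusts; they too bound the frequency with
which the magnifications of a line are exceptional.

\section{Notations and definitions}

\subsection*{Notations}

We fix integers $1\le m<d$ and $a\ge2$. Logarithms and entropies are in
base~$a$. The letters $C$ and~$c$ stand for positive constants which
may change from line to line, and $\ball(x,r)$ is the open ball. The
Legendre transform of a function~$\chi$ is
$\chi^*(\alpha)=\inf_{q\in\R}\bigl(q\alpha+\chi(q)\bigr)$.

If $E$ is a subspace of~$\R^d$, $\pi_E$ is the orthogonal projection
onto~$E$. For $w\in E$, $\fl{w}$ is the vector of the integer parts of
the coordinates of~$w$ in an orthonormal basis of~$E$. Changing the
basis changes the entropies below by a bounded amount. The letter~$V$
always stands for a subspace of dimension~$m$; we write $\pi=\pi_V$,
and $\mathrm{d}V$ is the invariant probability on the Grassmannian.

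\subsection*{Multifractal functions and level sets}

Let $\sigma\neq0$ be a finite measure with compact
support~$\mathrm{S}_\sigma$. Its lower and upper exponents at~$x$ are
the lower and upper limits of $\log\sigma(\ball(x,r))/\log r$ as
$r\searrow0$, and $X_\sigma(\beta)$ is the set of
$x\in\mathrm{S}_\sigma$ where both are equal to~$\beta$. One sets
\begin{equation*}
\tau_\sigma(q)=\limsup_{r\searrow0}\frac{-1}{\log r}
\log\sup\sum_j\sigma\bigl(\ball(x_j,r)\bigr)^q,
\end{equation*}
the supremum being over the families of disjoint balls of radius~$r$
centered in~$\mathrm{S}_\sigma$. This function is convex and
nonincreasing. Of Olsen's Hausdorff and packing functions~$b_\sigma$
and~$B_\sigma$ we only use the following properties~\cite{olsen,bp}:
one has $b_\sigma\le B_\sigma\le\tau_\sigma$ and, if
$X_\sigma(\beta)\ne\emptyset$,
\begin{equation}\label{upper}
0\le\dim_H X_\sigma(\beta)\le b_\sigma^*(\beta)
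\quad\text{and}\quad
\dim_P X_\sigma(\beta)\le\tau_\sigma^*(\beta).
\end{equation}
We also use Billingsley's lemma: a set which carries a nonzero measure
with lower exponent at least~$s$ almost everywhere has Hausdorff
dimension at least~$s$.

\subsection*{Sections}

If $\pi\mu$ is absolutely continuous on~$V$, there is an essentially
unique family of finite measures~$\mu_y$, carried by the
planes~$\pi^{-1}(y)$, such that $\mu=\int_V\mu_y\dd y$. These are the
\emph{sections} of~$\mu$, or sliced measures \cite[Chap.~10]{mattila}.
For a Borel set~$A$, the function $y\mapsto\mu_y(A)$ is the density
of~$\pi(\mu|_A)$. In particular the density~$g$ of~$\pi\mu$ gives the
mass of the sections. We identify an absolutely continuous measure
on~$V$ with its density.

\subsection*{Quasi-Bernoulli measures}

Set $\dig=\{0,\dots,a-1\}^d$. For a word $u=u_1\dots u_n\in\dig^n$, set
\begin{equation*}
z_u=\sum_{i=1}^n a^{-i}u_i,\qquad S_u(x)=z_u+a^{-n}x,\qquad
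Q_u=S_u\bigl([0,1)^d\bigr).
\end{equation*}
We call~$u$ \emph{inner} if $\overline{Q_u}\subset(0,1)^d$. If $v$ is
inner, so is~$uv$.

A probability measure~$\mu$ on~$[0,1)^d$ is \emph{quasi-Bernoulli with
full support} if the numbers $\mu[u]=\mu(Q_u)$ are positive and satisfy
\begin{equation*}
C^{-1}\mu[u]\,\mu[v]\le\mu[uv]\le C\mu[u]\,\mu[v].
\end{equation*}
Then, with $\tau=\tau_\mu$, one has
$\sum_{u\in\dig^n}\mu[u]^q\asymp a^{n\tau(q)}$ for each $q\in\R$, the
function~$\tau$ is differentiable on~$\R$, and $\mu$ has
dimension~$-\tau'(1)$ (see~\cite{bmp,heurteaux}). We call $u\in\dig^n$
\emph{$(\alpha,\varepsilon)$-typical} if
$\bigl|\log\mu[u]+n\alpha\bigr|\le\varepsilon n$. By the G\"artner-Ellis
theorem, if $\tau^*(\alpha)$ is finite and $\varepsilon>0$, then for
large~$n$
\begin{equation}\label{ld}
\#\{u\in\dig^n\ ;\ u\text{ is $(\alpha,\varepsilon)$-typical}\}
\ge a^{n(\tau^*(\alpha)-\varepsilon)}.
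\end{equation}

Set $\Omega=\pi\bigl((0,1)^d\bigr)$. For $y\in V$ and $u\in\dig^n$, the
\emph{position} of the plane~$\pi^{-1}(y)$ relative to~$Q_u$ is
\begin{equation*}
y_u=a^n(y-\pi z_u).
\end{equation*}
One has $y_{uv}=(y_u)_v$. The measure $\mu|_{Q_u}$ lies between
$C^{-1}\mu[u]\,S_u\mu$ and $C\mu[u]\,S_u\mu$. So, if $\pi\mu$ has a
density~$g$, then for almost every~$y$
\begin{equation}\label{scaling}
\mu_y(Q_u)\asymp a^{nm}\mu[u]\,g(y_u)\qquad
\text{for all $n$ and all $u\in\dig^n$.}
\end{equation}

\section{Results}

Throughout this section, $\mu$ is quasi-Bernoulli with full support and
$-\tau'(1)>m$. (If $-\tau'(1)<m$, all the measures~$\pi\mu$ are
singular.) We set
\begin{equation*}
\theta(q)=\tau(q)+m(q-1)\quad\text{and}\quad
q_c=\sup\{q>1\ ;\ \theta(q)<0\}\in(1,+\infty].
\end{equation*}
Thus $\theta^*(\beta)=\tau^*(\beta+m)-m$ and, for $q>1$, one has
$\theta(q)<0$ if and only if $q<q_c$.

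\subsection*{Projections of ergodic measures}

Let $T$ be the shift on~$\dig^\Z$, $(Tx)_i=x_{i+1}$, and set
$\xi_n(x)=\sum_{i=1}^n a^{n-i}x_i\in\Z^d$. Let $E$ be a subspace
of~$\R^d$. Since $\xi_{n+l}=a^l\xi_n+\xi_l\circ T^n$, the chain rule
gives, for any probability on~$\dig^\Z$,
\begin{equation}\label{subadd}
H\bigl(\xi_{n+l}\bigm|\fl{\pi_E\xi_{n+l}}\bigr)\le
H\bigl(\xi_n\bigm|\fl{\pi_E\xi_n}\bigr)
+H\bigl(\xi_l\circ T^n\bigm|\fl{\pi_E\xi_l\circ T^n}\bigr)+C.
\end{equation}
So, for an invariant probability~$\rho$ of entropy~$h(\rho)$, one may
define
\begin{equation*}
\Delta_E(\rho)=\lim\frac1n H\bigl(\xi_n\bigm|\fl{\pi_E\xi_n}\bigr),
\qquad
e_E(\rho)=\lim\frac1n H\bigl(\fl{\pi_E\xi_n}\bigr)
=h(\rho)-\Delta_E(\rho).
\end{equation*}
One has $e_E\le\dim E$. The function~$\Delta_E$ is affine and,
by~\eqref{subadd}, upper semi-continuous. Therefore, like the entropy
\cite[Theorem~8.4]{walters}, it is the average of its values on the
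ergodic components.

The following alternative is of the kind discovered by
Hochman~\cite{hochman,hochman2} for self-similar measures. The proof
uses limits of magnifications, in the spirit of~\cite{bkpw}, and an
argument on their stabilizers which is familiar from measure
rigidity~\cite{ks}.

\begin{lemma}\label{alternative}
Let $\rho$ be ergodic and $E\ne\{0\}$. One at least of the following
assertions holds.
\begin{enumerate}
\item[a)] There is a hyperplane~$E'$ of~$E$ such that
$e_E(\rho)\ge e_{E'}(\rho)+1$.
\item[b)] For every integer $N\ge1$, one has
$H\bigl(\fl{a^{Nn}\pi_E\xi_n}\bigm|\fl{\pi_E\xi_n}\bigr)=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge0$, set $Y_n(x)=\pi_E\sum_{i>-n}a^{-i}x_i$, and let $\past_n$
be the $\sigma$-field generated by $(x_i)_{i\le-n}$. Let $\sigma_x^n$
be the conditional law of~$Y_n$ given~$\past_n$, translated
by~$-Y_n(x)$. If $\mathsf D$ denotes the action on measures of the
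dilation $w\mapsto aw$, one has
$\sigma_{Tx}^{n+1}=\mathsf D\sigma_x^n$.

\smallskip
\emph{Convergence of~$\sigma^n_x$.}
Set $\varphi(w)=\exp(-|w|)$. Let $\mathscr M$ be the set of
measures~$\sigma$ on~$E$ with $0<\int\varphi\dd\sigma<\infty$,
proportional measures being identified. The map
$\sigma\mapsto\varphi\sigma/\int\varphi\dd\sigma$ identifies~$\mathscr M$
with the Polish space of probabilities on~$E$. Since
$\varphi(w+v)/\varphi(w)\le\exp|v|$ and $\varphi(aw)/\varphi(w)\le1$,
the maps $(\sigma,v)\mapsto\sigma*\delta_v$ and~$\mathsf D$ are
continuous.

Let $Z$ be independent of~$x$, with density proportional to~$\varphi$,
and let $\mathscr G_n$ be generated by~$\past_n$ and $Y_n+Z$. As
$Y_{n+1}-Y_n$ is $\past_n$-measurable, the $\sigma$-fields~$\mathscr G_n$
decrease. By Bayes' formula, the conditional law of~$-Z$
given~$\mathscr G_n$ is proportional to
$\varphi\cdot(\sigma_x^n*\delta_{-Z})$. By the reverse martingale
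theorem it converges weakly, almost surely. Hence, for almost every~$x$,
$\sigma_x^n$ has a limit~$\sigma_x$ in~$\mathscr M$, and
$\sigma_{Tx}=\mathsf D\sigma_x$.

\smallskip
\emph{The stabilizer.}
Let $G_x$ be the closed group of those $v\in E$ for which
$\sigma_x*\delta_v$ is proportional to~$\sigma_x$, let $U_x$ be the
largest subspace it contains, and let $r(x)\in(0,+\infty]$ be the
distance from~$U_x$ to $G_x\setminus U_x$. One has $G_{Tx}=aG_x$, so
$r\circ T=ar$. The invariance of~$\rho$ forces $r=+\infty$ and, by
ergodicity, $G_x$ is almost surely a fixed subspace~$U$. Translation by
$v\in U$ multiplies~$\sigma_x$ by $\exp\langle\lambda_x,v\rangle$ for
some $\lambda_x\in U$. As $\lambda_{Tx}=\lambda_x/a$, one has
$\lambda_x=0$. So $\sigma_x$ is invariant under the translations
of~$U$.

\smallskip
\emph{If $U\ne\{0\}$, then} a) \emph{holds.}
Take an orthonormal basis of~$E$ whose first vector is in~$U$, and let
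$E'$ be spanned by the other vectors. Set
$\psi(w)=\exp(-\sum|w_i|)\le\varphi(w)$. For a diagonal matrix~$A$ with
entries at least~1, one has, uniformly in~$A$ and~$n$,
\begin{equation}\label{kernel}
-\int\log\Bigl(\int\psi(Aw)\dd\sigma_x^n(w)\Bigr)\dd\rho(x)
=H\bigl(\fl{AY_n}\bigm|\past_n\bigr)+O(1).
\end{equation}
Indeed, let $(p_j)$ be the conditional law of~$\fl{AY_n}$. When
$\fl{AY_n(x)}=i$, the inner integral is comparable to
$p_i'=\sum_j\psi(j-i)p_j\ge p_i$, and Jensen's inequality gives
$\sum_ip_i\log(p_i'/p_i)\le\log\sum_j\psi(j)$.

Take $A=a^lI$ and $A'=\operatorname{diag}(1,a^l,\dots,a^l)$. The ratio
of $\int\psi(A'w)\dd\sigma$ to $\int\psi(Aw)\dd\sigma$ is a continuous
function of $\sigma\in\mathscr M$, is at least~1, and equals~$a^l$
at~$\sigma_x$. By~\eqref{kernel} and Fatou's lemma,
\begin{equation*}
\liminf_{n\to\infty}\Bigl(H\bigl(\fl{a^lY_n}\bigm|\past_n\bigr)
-H\bigl(\fl{A'Y_n}\bigm|\past_n\bigr)\Bigr)\ge l-O(1).
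\end{equation*}
Given~$\past_0$, the vector $\fl{Y_n}$ takes a bounded number of values.
The mutual information of~$\xi_l$ and~$\past_0$ is
$H(\xi_l)-lh(\rho)=o(l)$. So, uniformly in~$n$,
\begin{align*}
H\bigl(\fl{A'Y_n}\bigm|\past_n\bigr)-H\bigl(\fl{Y_n}\bigm|\past_n\bigr)
&\ge H\bigl(\fl{a^l\pi_{E'}Y_n}\bigm|\fl{Y_n},\past_0\bigr)\\
&\ge H\bigl(\fl{\pi_{E'}\xi_l}\bigm|\past_0\bigr)-O(1)
=l\,e_{E'}(\rho)-o(l).
\end{align*}
Set $s_n=H(\fl{Y_n}\mid\past_n)$. By invariance,
$s_n=n\,e_E(\rho)+o(n)$ and $H(\fl{a^lY_n}\mid\past_n)=s_{n+l}$. Adding
the two estimates gives
\begin{equation*}
l\,e_E(\rho)\ge\liminf_{n\to\infty}(s_{n+l}-s_n)
\ge l+l\,e_{E'}(\rho)-o(l),
\end{equation*}
whence~a).

\smallskip
\emph{If $U=\{0\}$, then} b) \emph{holds.}
We claim that for every $\eta>0$ there is~$M_0$ with the following
property. Let $M'\ge M\ge M_0$, and let $x$ and~$x'$ be two random
sequences, each of law~$\rho$, which agree for $i\le-M'$ and for
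$-M<i\le M$. If $v=Y_{M'}(x)-Y_{M'}(x')$ is bounded by~$2\sqrt d$, then
$|v|\le\eta$ with probability at least $1-\eta$.

Indeed, $\sigma_{x'}^{M'}=\sigma_x^{M'}*\delta_v$. Along any sequence
of such couplings with $M\to\infty$, the distances from~$\sigma_x^{M'}$
to~$\sigma_x$ and from~$\sigma_{x'}^{M'}$ to~$\sigma_{x'}$ tend to~0 in
probability. So does the distance from~$\sigma_x$ to~$\sigma_{x'}$, by
Lusin's theorem. The laws of $(\sigma_x,v)$ are tight, and any limit is
carried by the pairs $(\sigma,v)$ such that $\sigma*\delta_v=\sigma$
in~$\mathscr M$. Its first marginal is the law of~$\sigma_x$, so it is
carried by $\{v=0\}$. This proves the claim.

Fix $N$ and~$l$, and take $M_0\ge l$ corresponding to $\eta=a^{-l}$.
Let $\mathscr F$ be generated by the~$x_i$ with $i\le0$ or
$n<i\le n+2Nn$. For $M_0\le M\le Nn$, let $x$ and~$x'$ be conditionally
independent copies given~$\mathscr F$ and $\fl{a^M\pi_E\xi_n}$. The
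claim applies to $T^{n+M}x$ and $T^{n+M}x'$, with $M'=n+M$, and
$v$ is within $\sqrt d\,a^{-M}$ of
$a^M\pi_E\bigl(\xi_n(x)-\xi_n(x')\bigr)$. So, outside an event of
probability at most~$a^{-l}$, the sequence~$x'$ determines
$\fl{a^{M+l}\pi_E\xi_n(x)}$ up to a bounded number of choices. In any
case there are at most~$a^{dl}$ choices. By conditional independence,
\begin{equation*}
H\bigl(\fl{a^{M+l}\pi_E\xi_n}\bigm|\fl{a^M\pi_E\xi_n},\mathscr F\bigr)
\le C,
\end{equation*}
where $C$ depends only on~$a$ and~$d$. Summing over the multiples~$M$
of~$l$, we get
\begin{equation*}
H\bigl(\fl{a^{Nn}\pi_E\xi_n}\bigm|\fl{\pi_E\xi_n},\mathscr F\bigr)
\le d(M_0+l)+C(1+Nn/l).
\end{equation*}
Removing~$\mathscr F$ costs at most the mutual information of~$\xi_n$
and~$\mathscr F$. This is~$o(n)$, since
$H(\xi_n\mid\mathscr F)\ge(n+2Nn)h(\rho)-H(\xi_{2Nn})=nh(\rho)-o(n)$.
As $l$ is arbitrary, b)~follows.
\end{proof}

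We call~$V$ \emph{Diophantine} if there is $\kappa>0$ such that
\begin{equation}\label{dioph}
|\pi z_1\wedge\dots\wedge\pi z_k|\ge\bigl(2\max|z_i|\bigr)^{-\kappa}
\end{equation}
whenever $k\le m$ and $z_1,\dots,z_k\in\Z^d$ are linearly independent.
Almost every~$V$ is Diophantine. Indeed, one has
$|z_1\wedge\dots\wedge z_k|\ge1$, and the law of the ratio
$|\pi z_1\wedge\dots\wedge\pi z_k|^2/|z_1\wedge\dots\wedge z_k|^2$
does not depend on the~$z_i$. This ratio is a nonzero real analytic
function of~$V$, so it is less than~$t$ with probability~$O(t^c)$, and
the Borel-Cantelli lemma applies.

\begin{proposition}\label{ergodic}
If $V$ is Diophantine, then for every ergodic~$\rho$ one has
\begin{equation*}
e_V(\rho)=\min\{h(\rho),m\}\quad\text{and}\quad
\Delta_V(\rho)=\max\{h(\rho)-m,0\}.
\end{equation*}
\end{proposition}

\begin{proof}
It suffices to show that $e_V(\rho)<m$ implies $\Delta_V(\rho)=0$. Let
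$E\subset V$ have minimal dimension among the subspaces such that
$e_E(\rho)<\dim E$. Assertion~a) of Lemma~\ref{alternative} fails
for~$E$, so b)~holds.

Fix integers $L\ge2$ and $N>\kappa+m$. For large~$n$ and $0\le j\le m$,
set $n_j=L^jn$ and
\begin{equation*}
\Lambda_j=\bigl\{z\in\Z^d\ ;\ |z|\le\sqrt d\,a^{n_j},\
|\pi_Ez|\le\sqrt d\,a^{-Nn_m}\bigr\}.
\end{equation*}
Any $m$ vectors of~$\Lambda_m$ satisfy
$|\pi z_1\wedge\dots\wedge\pi z_m|\le Ca^{(m-1-N)n_m}$, so they are
dependent by~\eqref{dioph}. The spans of
$\Lambda_0\subset\dots\subset\Lambda_m$ thus have dimension less
than~$m$, and for some $j<m$ the sets $\Lambda_j$ and~$\Lambda_{j+1}$
have the same span~$S$. If $S\neq\{0\}$, apply~\eqref{dioph} to a basis
of~$S$ taken in~$\Lambda_j$: the product of the singular values
of~$\pi|_S$ is at least $ca^{-(\kappa+m)n_j}$. None of them exceeds~1,
so
\begin{equation*}
|z|\le Ca^{(\kappa+m)n_j}|\pi z|\qquad\text{for all }z\in S.
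\end{equation*}

Write $\xi=\xi_{n_{j+1}}$. Two values of~$\xi$ with the same
$\fl{\pi\xi}$ and the same $\fl{a^{Nn_m}\pi_E\xi}$ differ by some
$z\in\Lambda_{j+1}$ with $|\pi z|\le\sqrt d$. Therefore
\begin{equation*}
H\bigl(\xi\bigm|\fl{\pi\xi}\bigr)\le d(\kappa+m)n_j
+H\bigl(\fl{a^{Nn_m}\pi_E\xi}\bigm|\fl{\pi_E\xi}\bigr)+O(1).
\end{equation*}
The last entropy is~$o(n)$ by~b). Dividing by~$n_{j+1}$ and letting
$n\to\infty$, we get $\Delta_V(\rho)\le d(\kappa+m)/L$, and $L$ is
arbitrary.
\end{proof}

\subsection*{Cubes along a plane}

The next lemma is a form of the classical energy estimate for
projections.

\begin{lemma}\label{energy}
Let $m<s\le d$ and $0<\delta\le1$. Let $\sigma$ be a signed measure on
$[-1,2]^d$ such that $|\sigma|(\ball(x,r))\le Mr^s$ for all~$x$
and~$r$, and $|\widehat\sigma(\zeta)|\le M\delta|\zeta|$ for
all~$\zeta$. Then $\pi\sigma\in L^2(V)$ for almost every~$V$, and
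\begin{equation*}
\int\|\pi\sigma\|_2^2\dd V\le CM^2\delta^{c},
\end{equation*}
where $C$ and~$c$ depend only on $s$, $m$, and~$d$.
\end{lemma}

\begin{proof}
By Plancherel's formula, the integral is a constant times
$\int|\widehat\sigma(\zeta)|^2|\zeta|^{m-d}\dd\zeta$. For $t=(m+s)/2$,
the $t$-energies of~$\sigma^+$ and~$\sigma^-$ are at most~$CM^2$, so
$\int|\widehat\sigma(\zeta)|^2|\zeta|^{t-d}\dd\zeta\le CM^2$
\cite[Chap.~12]{mattila}. Splitting at $|\zeta|=R$ gives the bound
$CM^2(\delta^2R^{m+2}+R^{m-t})$. Take $R=\delta^{-1/(m+2)}$.
\end{proof}

From now on, $K$ stands for a closed ball of~$V$, of positive radius,
contained in~$\Omega$, and $K^\circ$ for its interior.

\begin{lemma}\label{return}
Let $V$ be Diophantine.
\begin{enumerate}
\item[a)] There is~$R$ such that every ball
$\ball(x,Ra^{-n})\subset(0,1)^d$ contains the closures of two
cubes~$Q_u$ with $u\in\dig^n$ and $(\pi x)_u\in K^\circ$.
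\item[b)] For every compact $K'\subset\Omega$ there is~$k(K')$ such
that, for $k\ge k(K')$ and $y\in K'$, two inner words $u\in\dig^k$ at
least satisfy $y_u\in K^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group~$\pi\Z^d$ is dense in~$V$. Otherwise $V$ would contain a
nonzero integer vector, and $m$ independent integer vectors orthogonal
to it would contradict~\eqref{dioph}. So, by compactness of
$\R^d/\Z^d$, every $t\in\R^d$ is within a bounded distance of two points
$z\in\Z^d$ such that $\pi(t-z)\in K^\circ$. Taking $t=a^nx$ gives~a).
Assertion~b) follows, because $K'\subset\pi([\delta,1-\delta]^d)$ for
some $\delta>0$.
\end{proof}

\begin{proposition}\label{count}
For almost every~$V$, the following holds for every~$K$, every~$\alpha$
with $\tau^*(\alpha)\ge m$, and every $\varepsilon>0$. If $n$ is large
enough, then for \emph{every} $y\in K$ there are at least
$a^{n(\tau^*(\alpha)-m-\varepsilon)}$ inner
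$(\alpha,\varepsilon)$-typical words $u\in\dig^n$ such that $y_u\in K$.
\end{proposition}

\begin{proof}
Let $\mathscr W$ be a set of more than $a^{mn_0}$ inner words of some
length~$n_0$. Let $\nu$ be the self-similar measure with equal weights
defined by $(S_u)_{u\in\mathscr W}$, let $\lambda$ be Lebesgue measure
on the cube, and set $\lambda_l=a^{-ld}\sum_{w\in\dig^l}S_w\nu$. The
measures $\lambda_l$ and~$\lambda$ agree on the cubes of
generation~$l$. So Lemma~\ref{energy} applies to $\lambda_l-\lambda$,
with $s=n_0^{-1}\log\#\mathscr W$, $\delta=a^{-l}$, and $M$ independent
of~$l$. Hence, for almost every~$V$,
\begin{equation}\label{smooth}
\|\pi\lambda_l-\pi\lambda\|_2^2\le a^{-cl}\quad\text{for large }l,
\end{equation}
where $c>0$ depends on~$\mathscr W$. We fix a Diophantine~$V$
satisfying~\eqref{smooth} for each of the countably many
sets~$\mathscr W$.

Set $f=\tau^*(\alpha)$. Since $\tau^*$ is concave with maximum $d>m$,
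we may assume $f>m$, by moving~$\alpha$ slightly. Let
$0<\varepsilon<\min\{1,f-m\}$. We say that $y\in K$ is \emph{$j$-good}
if at least $a^{j(f-m-\varepsilon)}$ words $u\in\dig^j$ are
$(\alpha,\varepsilon)$-typical and satisfy $y_u\in K^\circ$. This is an
open condition. Fix $j_0\ge1/\varepsilon$, and consider the compact
sets
\begin{equation*}
F_J=\{y\in K\ ;\ y\text{ is $j$-good for no }j\in[j_0,J]\},\qquad
F=\bigcap_JF_J.
\end{equation*}

\smallskip
\emph{Step 1: the upper box dimension of~$F$ is less than~$m$.}
Use~\eqref{ld} and append a fixed inner word: for $n_0$ large there is
a set~$\mathscr W$ of at least $a^{n_0(f-\varepsilon/2)}$ inner
$(\alpha,\varepsilon/2)$-typical words of length~$n_0$. Choose
$\delta>0$ so that the closed $\delta$-neighborhood~$K'$ of
$\pi(\mathrm S_\nu)$ lies in~$\Omega$. For large~$l$, set
$i=l(n_0+1)$, $j=i+k(K')$, and $r=\delta a^{-i}$.

The measure~$\lambda_l$ is the average of the~$S_u\nu$ over the words
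$u\in\dig^l\mathscr W^l$, of which there are at least
$a^{i(f-\varepsilon/2)}$. If $\pi S_u\nu$ charges $\ball(y,r)$, then
$y_u\in K'$. The density of~$\pi\lambda$ is bounded below near~$K$. So,
if $y\in K$ satisfies
\begin{equation}\label{half}
\pi\lambda_l\bigl(\ball(y,r)\bigr)\ge
\tfrac12\,\pi\lambda\bigl(\ball(y,r)\bigr),
\end{equation}
then $y_u\in K'$ for at least $ca^{i(f-m-\varepsilon/2)}$ of these
words. By Lemma~\ref{return}, each of them extends to a word~$u'$ of
length~$j$ with $y_{u'}\in K^\circ$, and
\begin{equation*}
\bigl|\log\mu[u']+j\alpha\bigr|\le\varepsilon ln_0/2+C\bigl(l+k(K')\bigr),
\end{equation*}
where $C$ does not depend on~$n_0$. If $n_0$ was chosen large enough,
then for large~$l$ these words are $(\alpha,\varepsilon)$-typical and
$y$ is $j$-good.

Thus \eqref{half} fails for every $y\in F$, and the integral of
$|\pi\lambda_l-\pi\lambda|^2$ over $\ball(y,r)$ is at least~$cr^m$.
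By~\eqref{smooth}, there are at most $Ca^{-cl}r^{-m}$ disjoint balls of
radius~$r$ centered in~$F$. This proves the assertion.

\smallskip
\emph{Step 2: a random word.}
Set $k_0=k(K)$. Given $J$ and $y\in K$, we build a random infinite word
$x_1x_2\dots$ by appending blocks. Suppose that the word built so far
is~$u$, with $y_u\in K$.
\begin{itemize}
\item[-] If $y_u\notin F_J$, take the least $j\in[j_0,J]$ for which
$y_u$ is $j$-good, and append a word chosen uniformly among those
counted in this definition.
\item[-] If $y_u\in F_J$, append one of two words of length~$k_0$ given
by Lemma~\ref{return}, each with probability~$1/2$. We then say that
the time~$|u|$ is \emph{marked}.
\end{itemize}
The positions stay bounded, so $y=\pi\sum_{i\ge1}a^{-i}x_i$. With
$Y(x)=\pi\sum_{i\ge1}a^{-i}x_i$, the position at time~$i$
is~$Y(T^ix)$. The blocks and the marks are determined by~$y$ and the
digits.

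We claim that for every $\varepsilon'>0$ there is~$J$ such that, for
all large~$N$ and all $y\in K$, the expected number of marked times in
$[0,N)$ is at most~$\varepsilon'N$.

Suppose not, and for each~$J$ take $N_J\ge J$ and $y_J\in K$ for which
the bound fails. Let $t_i\in\{0,1\}$ indicate whether the time~$i$ is
marked, and complete $(x,t)$ by zeros to a two-sided sequence. Average
the first~$N_J$ shifts of its law, and let $\tilde\rho$ be a limit of
these averages as $J\to\infty$. Then $\tilde\rho$ is invariant and
$\tilde\rho(t_0=1)\ge\varepsilon'$. As the sets~$F_J$ are closed and
decrease, $Y(x)\in F$ almost surely on $\{t_0=1\}$.

Choose $\gamma>0$ such that the event ``the frequency of the marks
exceeds~$\gamma$'' has probability $p>0$ under~$\tilde\rho$. Let
$\tilde\rho_0$ be~$\tilde\rho$ conditioned on this event, and $\rho_0$
the corresponding law of~$x$. Under almost every ergodic component
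of~$\tilde\rho_0$, the law~$\rho$ of~$x$ is ergodic and satisfies
$\rho(Y\in F)>0$. By Step~1, this implies $e_V(\rho)<m$, hence
$\Delta_V(\rho)=0$ by Proposition~\ref{ergodic}. Therefore
$\Delta_V(\rho_0)=0$.

Fix $\eta>0$ with $a^\eta<2^\gamma$. Let $\mathscr U_n$ be the set of
words of length~$n$ whose conditional $\rho_0$-probability,
given~$\fl{\pi\xi_n}$, is at least~$a^{-\eta n}$. By Markov's
inequality, the $\rho_0$-probability of~$\mathscr U_n$ tends to~1. So,
for large~$n$, the cylindrical event
\begin{equation*}
\mathscr E_n=\bigl\{x_1\dots x_n\in\mathscr U_n\ \text{ and }\
t_0+\dots+t_{n-k_0}\ge\gamma n\bigr\}
\end{equation*}
satisfies $\tilde\rho(\mathscr E_n)\ge p/2$.

On the other hand, consider the random word for any $J$ and~$y$, and
condition on its first~$i$ digits. Then $Y(T^ix)$ is known, so
$\fl{\pi\xi_n(T^ix)}$ takes a bounded number of values. Hence at most
$Ca^{\eta n}$ words of~$\mathscr U_n$ can come next. A continuation
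which contains $\gamma n$ complete marked blocks has conditional
probability at most~$2^{-\gamma n}$. Averaging over~$i$ and passing to
the limit, we get
$\tilde\rho(\mathscr E_n)\le Ca^{\eta n}2^{-\gamma n}$. This
contradiction proves the claim.

\smallskip
\emph{Step 3: counting.}
Take $J$ corresponding to $\varepsilon'=\varepsilon/(2k_0)$, and set
$N=n-J-2k_0$. Stop the construction as soon as the length is at
least~$N$. With probability at least~$1/2$, the marked blocks have
total length at most~$\varepsilon N$. Each such outcome has probability
at most $a^{-(1-\varepsilon)N(f-m-\varepsilon)}$, so there are at least
$\frac12a^{(1-\varepsilon)N(f-m-\varepsilon)}$ of them, and none is a
prefix of another. By Lemma~\ref{return}, each extends to an inner
word~$u$ of length~$n$ with $y_u\in K$. There are at most
$n/j_0\le\varepsilon n$ unmarked blocks, and each is
$(\alpha,\varepsilon)$-typical. So, for large~$n$, $u$ is
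$(\alpha,C\varepsilon)$-typical, where $C$ depends only on~$\mu$. As
$\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection*{The mass of a section}

Let $\chi_n$ be the uniform probability on
$\ball(0,a^{-n})\subset\R^d$ and $g_n$ the density of
$\pi(\mu*\chi_n)$. One has
\begin{equation}\label{gn}
ca^{nm}\,\pi\mu\bigl(\ball(y,a^{-n}/2)\bigr)\le g_n(y)\le
Ca^{nm}\,\pi\mu\bigl(\ball(y,a^{-n})\bigr).
\end{equation}

\begin{lemma}\label{decay}
There is $\eta>0$ such that, for almost every~$V$, the measure $\pi\mu$
has a density~$g$ and $\|g-g_n\|_1=O(a^{-\eta n})$.
\end{lemma}

\begin{proof}
Choose $q>1$ and $s\in(m,d)$ with $\tau(q)+s(q-1)<0$. The cubes of
generation~$j$ whose mass exceeds~$a^{-sj}$ have total mass at most
$a^{sj(q-1)}\sum_{u\in\dig^j}\mu[u]^q\le Ca^{-cj}$. Remove all these
cubes for $j\ge k$, and call~$\mu'$ the restriction of~$\mu$ to what
remains. Then $\mu-\mu'$ has mass at most~$Ca^{-ck}$, and
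$\mu'(\ball(x,r))\le Ca^{sk}r^s$. Lemma~\ref{energy}, applied to
$\mu'-\mu'*\chi_n$ with $\delta=a^{-n}$, gives for the total variation
\begin{equation*}
\int\|\pi\mu-g_n\|\dd V\le Ca^{-ck}+Ca^{sk-cn}.
\end{equation*}
Take for~$k$ a small multiple of~$n$ and apply the Borel-Cantelli
lemma.
\end{proof}

\begin{proposition}\label{moments}
For almost every~$V$,
\begin{enumerate}
\item[a)] $\int_Vg^q<\infty$ for $0<q<q_c$,
\item[b)] $\int_Kg^q<\infty$ for $q<0$ and every closed ball
$K\subset\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
In~a), only $q>1$ needs proof. We first show that
$\|g_n\|_q\le a^{o(n)}$ for $1<q<q_c$. For $j\in\Z^m$, let $M_j$ be the
sum of the~$\mu[u]$ over the words $u\in\dig^n$ such that
$\fl{a^n\pi z_u}=j$, and set $Z_n=\sum_jM_j^q$. By~\eqref{gn},
$\|g_n\|_q^q\le Ca^{nm(q-1)}Z_n$. Give to a word~$u$ counted in~$M_j$
the probability $M_j^{q-1}\mu[u]/Z_n$, and complete it by zeros to an
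element of~$\dig^\Z$. For this law,
\begin{equation*}
\log Z_n=H(\xi_n)+(q-1)H\bigl(\xi_n\bigm|\fl{\pi\xi_n}\bigr)
+q\,{\mathbb E}\log\mu[x_1\dots x_n].
\end{equation*}

We now argue as in Misiurewicz's proof of the variational principle
\cite[Theorem~9.10]{walters}. Average the first~$n$ shifts of this law,
and let $\rho$ be a limit of these averages along a sequence realizing
$\limsup\frac1n\log Z_n$. Cut the words into blocks of length~$l$, in
each of the $l$ possible ways. Use~\eqref{subadd}, the quasi-Bernoulli
property, and the concavity of entropy and conditional entropy as
functions of the law. Letting $n$, then~$l$, tend to infinity, we get
\begin{equation}\label{variational}
\limsup\frac1n\log Z_n\le h(\rho)+(q-1)\Delta_V(\rho)+q\,\Phi(\rho),
\end{equation}
where $\Phi(\rho)=\lim\frac1l\int\log\mu[x_1\dots x_l]\dd\rho$. This
last limit is uniform in~$\rho$, so $\Phi$ is affine and continuous.
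By Jensen's inequality, $h+t\Phi\le\tau(t)$ for all~$t$.

To bound the right-hand side of~\eqref{variational}, we may assume that
$\rho$ is ergodic and use Proposition~\ref{ergodic}. If $h(\rho)\ge m$,
it equals $q(h(\rho)+\Phi(\rho))-m(q-1)\le-m(q-1)$. If $h(\rho)<m$, it
equals $h(\rho)+q\Phi(\rho)\le\tau(q)<-m(q-1)$. So
$\|g_n\|_q\le a^{o(n)}$.

Now let $1<q<q'<q_c$. The difference $g_{n+1}-g_n$ is exponentially
small in~$L^1$ by Lemma~\ref{decay}, and is at most~$a^{o(n)}$
in~$L^{q'}$. By H\"older's inequality it is exponentially small
in~$L^q$. This proves~a).

\smallskip
To prove~b), apply Proposition~\ref{count} with $\alpha=-\tau'(1)$, for
which $\tau^*(\alpha)=\alpha>m$. If $y_u\in K$, the set $\pi Q_u$ is
within $\sqrt d\,a^{-|u|}$ of~$y$. So, by~\eqref{gn}, for every
$\varepsilon>0$ one has $g_n\ge a^{-\varepsilon n}$ on~$K$ for
large~$n$. By Lemma~\ref{decay}, the set
$\{y\in K\ ;\ g(y)<a^{-\varepsilon n}/2\}$ has measure
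$O(a^{-(\eta-\varepsilon)n})$. Hence $\int_Kg^q<\infty$ as soon as
$|q|\varepsilon<\eta-\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection*{The spectrum of a section}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu$ be a quasi-Bernoulli measure with full support on~$[0,1)^d$,
of dimension larger than~$m$, and set $\theta(q)=\tau(q)+m(q-1)$. For
almost every~$V$, the measure $\pi\mu$ has a density~$g$ and the
following assertions hold.
\begin{enumerate}
\item For almost every $y\in\Omega$ and all $\beta\in\R$, the set
$X_{\mu_y}(\beta)$ is nonempty if and only if $\tau^*(\beta+m)\ge m$,
and then
\begin{equation*}
\dim_HX_{\mu_y}(\beta)=\dim_PX_{\mu_y}(\beta)=\tau^*_{\mu_y}(\beta)
=\tau^*(\beta+m)-m.
\end{equation*}
\item For almost every $y\in\Omega$ and all $q\in\R$,
\begin{equation*}
b_{\mu_y}(q)=B_{\mu_y}(q)=\tau_{\mu_y}(q)
=\sup\{\theta^*(\beta)-q\beta\ ;\ \theta^*(\beta)\ge0\}.
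\end{equation*}
This is equal to~$\theta(q)$ whenever $\theta(q)-q\theta'(q)\ge0$.
\item For $q>1$, one has $g\in L^q(V)$ if and only if $\theta(q)<0$.
For every $q<0$, the function~$g^q$ is locally integrable in~$\Omega$.
\item Let $\beta=-\theta'(q)$ with $q<q_c$, and let $K\subset\Omega$ be
a closed ball. Whatever the sign of~$\theta^*(\beta)$, for
$\varepsilon>0$ and large~$n$ one has
\begin{equation*}
\int_V\#\bigl\{u\in\dig^n\ ;\ y_u\in K,\
|\log\mu_y(Q_u)+n\beta|\le\varepsilon n\bigr\}\dd y
=a^{n(\theta^*(\beta)+O(\varepsilon))}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Diophantine~$V$ for which Propositions~\ref{count}
and~\ref{moments} hold, and a ball~$K$. For a Borel set $A\subset V$,
\eqref{scaling} and a change of variable give
\begin{equation}\label{mean}
\int_V\ \sum_{u\in\dig^n,\ y_u\in A}\mu_y(Q_u)^q\dd y\asymp
a^{n\theta(q)}\int_Ag^q.
\end{equation}
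By the Borel-Cantelli lemma, almost every $y\in\Omega$
satisfies~\eqref{scaling}, $g(y)>0$, and, for rational~$q$,
\begin{align}
\sum_{u\in\dig^n}\mu_y(Q_u)^q&\le a^{n\theta(q)+o(n)}
&&\text{if }0<q<q_c,\label{e1}\\
\sum_{u\in\dig^n,\ y_u\in K}\mu_y(Q_u)^q&\le a^{n\theta(q)+o(n)}
&&\text{if }q<0,\label{e2}\\
\sum_{u\in\dig^n}\mu[u]^qg(y_u)&\le a^{n(\tau(q)-m)+o(n)},\label{e3}\\
\min_{u\in\dig^n,\ y_u\in K}g(y_u)&\ge a^{-o(n)}.\label{e4}
\end{align}
For~\eqref{e4}, note that the minimum is less than~$a^{-\varepsilon n}$
on a set of measure at most $a^{n(d-m-p\varepsilon)}\int_Kg^{-p}$, for
every $p>0$. We fix such a~$y$.

\smallskip
\emph{Upper bounds.}
By~\eqref{e1}, $\tau_{\mu_y}(q)\le\theta(q)$ for rational
$q\in(0,q_c)$. The plane~$\pi^{-1}(y)$ meets the open cube. So, by
convexity, every ball of radius $r\le1$ centered in the support
of~$\mu_y$ contains a ball of radius~$cr$ which is centered on this
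plane and lies in the open cube. By Lemma~\ref{return}-a, it contains a
cube~$Q_u$ with $y_u\in K$, whose generation~$n$ depends only on~$r$
and satisfies $a^{-n}\asymp r$. Then \eqref{e2} gives
$\tau_{\mu_y}(q)\le\theta(q)$ for rational $q<0$. The convex
function~$\tau_{\mu_y}$ is therefore finite, hence continuous, and
$\tau_{\mu_y}\le\theta$ on $(-\infty,q_c)$.

For $\lambda\ge1$ one has
$\tau_{\mu_y}(\lambda q)\le\lambda\tau_{\mu_y}(q)$. So
$\tau^*_{\mu_y}(\beta)$ is either nonnegative or~$-\infty$, and it
is~$-\infty$ for $\beta<0$, since $\tau_{\mu_y}(1)=0$. If $q_c$ is
finite, $\theta$ increases on $[q_c,+\infty)$. So, for $\beta\ge0$, the
infimum defining~$\theta^*(\beta)$ may be restricted to $q<q_c$. It
follows that
\begin{equation}\label{legendre}
\tau^*_{\mu_y}\le\theta^*,\quad\text{and}\quad
\tau^*_{\mu_y}(\beta)=-\infty\ \text{ if }\ \theta^*(\beta)<0.
\end{equation}
With~\eqref{upper}, this gives the upper bounds and the emptiness
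in~(1).

\smallskip
\emph{Lower bounds.}
Let $s=\theta^*(\beta)\ge0$ and $\alpha=\beta+m$. There are $n_1$ and a
sequence $\varepsilon_n\to0$ such that the conclusion of
Proposition~\ref{count} holds with $\varepsilon=\varepsilon_n$ for
every $n\ge n_1$. Start from a word~$u$ with $y_u\in K$, given by
Lemma~\ref{return}. Append blocks of lengths $n_1$, $n_1+1$,~\dots,
each chosen uniformly among the words which the proposition provides
for the current position. This defines a random point~$x$
of~$\pi^{-1}(y)$. Let $\nu$ be its law, $x|n$ the word of its first~$n$
digits, and $N_1<N_2<\cdots$ the ends of the blocks. Since
$N_{k+1}/N_k\to1$, one has, uniformly in~$x$,
\begin{equation*}
\mu[x|n]=a^{-n\alpha+o(n)}\quad\text{and}\quad
\nu(Q_{x|n})\le a^{-ns+o(n)}.
\end{equation*}
Since the blocks are inner,
\begin{equation}\label{sandwich}
\ball\bigl(x,a^{-N_{k+1}}\bigr)\subset Q_{x|N_k}\subset
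\ball\bigl(x,2\sqrt d\,a^{-N_k}\bigr).
\end{equation}
In particular the lower exponent of~$\nu$ at~$x$ is at least~$s$.

Given $\varepsilon>0$, choose a rational~$q$ such that
$q\alpha+\tau(q)<\tau^*(\alpha)+\varepsilon/2=s+m+\varepsilon/2$.
By~\eqref{e3},
\begin{equation*}
\nu\bigl\{x\ ;\ g(y_{x|n})\ge a^{\varepsilon n}\bigr\}
\le a^{n(q\alpha-s-\varepsilon)+o(n)}\sum_{u\in\dig^n}\mu[u]^qg(y_u)
\le a^{-\varepsilon n/2+o(n)}.
\end{equation*}
This is summable. As $y_{x|N_k}\in K$, we get from this
and~\eqref{e4} that $g(y_{x|N_k})=a^{o(N_k)}$ for $\nu$-almost
every~$x$. Then $\mu_y(Q_{x|N_k})=a^{-N_k\beta+o(N_k)}$
by~\eqref{scaling}, and $x\in X_{\mu_y}(\beta)$ by~\eqref{sandwich}.
So this set carries~$\nu$. It is therefore nonempty, of Hausdorff
dimension at least~$s$. The choice of~$y$ did not depend on~$\beta$,
and (1)~is proved.

\smallskip
\emph{The other assertions.}
By~\eqref{legendre} and Legendre duality, $\tau_{\mu_y}(q)$ is at most
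the supremum in~(2). By~(1) and~\eqref{upper}, $b_{\mu_y}(q)$ is at
least this supremum. This proves~(2).

In view of Proposition~\ref{moments}, for~(3) it remains to exclude
that $g\in L^q$ with $q>1$ and $\theta(q)\ge0$. The sums
$\sum_{u\in\dig^n}\mu_y(Q_u)^q$ are dominated by~$g(y)^q$. They tend
to~0 almost everywhere, since $\max_u\mu_y(Q_u)\to0$ by~\eqref{e1}
applied with an exponent in $(1,q_c)$. Their integrals would then tend
to~0, which contradicts~\eqref{mean}.

The upper bound in~(4) follows from~\eqref{mean} with $A=K$ and
Markov's inequality, because $q\beta+\theta(q)=\theta^*(\beta)$. For
the lower bound, take a subset~$A$ of~$K$, of positive measure, on
which $\log g$ is bounded. By~\eqref{scaling}, a
$(\beta+m,\varepsilon/2)$-typical word~$u$ is counted whenever
$y_u\in A$, and so contributes at least~$ca^{-nm}$ to the integral. One
concludes by~\eqref{ld}.
\end{proof}

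The construction of~$\nu$ does not use \eqref{e1}--\eqref{e4}, and
$\nu$ is carried by~$X_\mu(\alpha)$. So, in almost every direction,
\emph{every} plane~$P$ which meets the open cube satisfies
$\dim_H\bigl(P\cap X_\mu(\alpha)\bigr)\ge\tau^*(\alpha)-m$ whenever
$\tau^*(\alpha)\ge m$.

\section{Two examples}

We take $a=2$ and multinomial measures, $\mu[u_1\dots u_n]=\prod p_{u_i}$.

Let first $d=3$ and $m=2$. Given $0<p<1/2$, assign the weight~$p/4$ to
four of the eight digits and $(1-p)/4$ to the other four. This is a
deterministic version of the binomial model of~\cite{ms}. One has
\begin{equation*}
\theta(q)=\log_2\bigl(p^q+(1-p)^q\bigr)\quad\text{and}\quad q_c=+\infty.
\end{equation*}
So, however the weights are arranged, the section by almost every line
meeting the cube has exactly the spectrum of the binomial measure of
parameter~$p$. Some directions must be excluded: if the weight depends
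only on the first coordinate of the digit, the projection parallel to
the second axis is singular.

Let now $d=2$ and $m=1$, with weights $2/3$, $1/9$, $1/9$, $1/9$. The
dimension of~$\mu$ is about~$1.45$, and
\begin{equation*}
\theta(q)=q-1+\log_2\bigl((2/3)^q+3\cdot9^{-q}\bigr).
\end{equation*}
As $\theta(2)=\log_2(26/27)$ and $\theta(3)=\log_2(292/243)$, in almost
every direction the mass of the section is in~$L^2$ and not in~$L^3$.
The exponents of a typical section fill an interval
$[\beta_0,\log_2(9/2)]$, where $\beta_0>0$ is the zero of~$\theta^*$.
The level set has dimension~0 at the left end and $\log_2(3/2)$ at the
right end. The exponents of~$\mu$ which are less than $1+\beta_0$ have
no counterpart in the section.

\section{The case of an arbitrary measure}

We no longer assume that $\mu$ is quasi-Bernoulli. The hypothesis below
is the usual one under which the formalism is verified at a point~$q$:
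there exists an auxiliary, or Gibbs, measure~$\nu$.

\begin{theorem}\label{general}
Let $\mu$ be a compactly supported probability on~$\R^d$, let
$1<q\le2$, and let $\alpha$ be such that $f=q\alpha+\tau_\mu(q)>m$.
Assume that $X_\mu(\alpha)$ carries a probability~$\nu$ whose lower
exponent is at least~$f$ almost everywhere. Then, for almost every~$V$,
$\pi\mu$ is absolutely continuous and, for $y$ in a set of positive
Lebesgue measure,
\begin{equation*}
\dim_HX_{\mu_y}(\alpha-m)=\dim_PX_{\mu_y}(\alpha-m)
=\tau^*_{\mu_y}(\alpha-m)=f-m.
\end{equation*}
\end{theorem}

\begin{proof}
Write $\tau=\tau_\mu$ and $\theta(q)=\tau(q)+m(q-1)$. By~\eqref{upper},
$f\le\dim_HX_\mu(\alpha)\le\min\{\alpha,d\}$. Fix $s\in(m,f)$. Then
\begin{equation}\label{sq}
\theta(q)<\tau(q)+s(q-1)=f-\alpha-(q-1)(\alpha-s)<0.
\end{equation}
In this proof, cubes are the $a$-adic cubes of~$\R^d$, and $3Q$ is the
cube concentric with~$Q$ and three times as large. By Egorov's theorem,
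we may restrict~$\nu$ to a compact set~$F$ on which, uniformly,
$\mu(\ball(x,r))=r^{\alpha+o(1)}$ and $\nu(\ball(x,r))\le r^{f-o(1)}$.
Let $\mathscr Q_n$ be the set of cubes of generation~$n$ which
meet~$F$. For $Q\in\mathscr Q_n$ one has $\mu(3Q)=a^{-n\alpha+o(n)}$,
whence $\#\mathscr Q_n\le a^{nf+o(n)}$.

\smallskip
\emph{Potential estimates.}
This part is classical (compare~\cite{fo,hk}). If $\underline D$
denotes the lower density with respect to Lebesgue measure on~$V$, then
for every finite measure~$\sigma$ and every~$x$
\begin{equation}\label{potential}
\int\underline D(\pi\sigma,\pi x)\dd V\le
C\int|x-x'|^{-m}\dd\sigma(x'),
\end{equation}
and $\pi\sigma$ is absolutely continuous if its lower density is finite
$\pi\sigma$-almost everywhere (see the proof of
\cite[Theorem~9.7]{mattila}). Apply this to $\sigma=\mu|_Q$. The
function~$t^{q-1}$ is concave and subadditive, so, summing over all the
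cubes of generation~$n$,
\begin{align*}
\sum_Q\int\!\!\int_Q\underline D\bigl(\pi(\mu|_Q),\pi x\bigr)^{q-1}
\dd\mu(x)\dd V
&\le C\sum_{k\ge n}a^{km(q-1)}
\int\mu\bigl(\ball(x,\sqrt d\,a^{-k})\bigr)^{q-1}\dd\mu(x)\\
&\le a^{n\theta(q)+o(n)}.
\end{align*}
Thus $\pi\mu$ is absolutely continuous for almost every~$V$, and the
left-hand side equals $\iint\sum_Q\mu_y(Q)^q\dd y\dd V$. Hence, for
almost every $(V,y)$ with $\mu_y\ne0$, one has
$\tau_{\mu_y}(q)\le\theta(q)$ and $\tau^*_{\mu_y}(\alpha-m)\le f-m$.

By~\eqref{potential}, $\pi\nu$ is also absolutely continuous for almost
every~$V$. So properties which hold for Lebesgue almost every~$y$ hold
at $y=\pi x$ for $\nu$-almost every~$x$. Apply~\eqref{potential} to
$\mu|_{3Q}$ and~$\nu|_{3Q}$, where $Q$ runs through the cubes
containing $x\in F$. The Borel-Cantelli lemma shows that, for almost
every~$V$ and $\nu$-almost every~$x$, the lower exponents at~$x$
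of~$\mu_{\pi x}$ and~$\nu_{\pi x}$ are at least $\alpha-m$ and $f-m$
respectively.

It remains to show that the upper exponent of~$\mu_{\pi x}$ at~$x$ is
at most $\alpha-m$. Indeed, since $\nu=\int\nu_y\dd y$, the set
$X_{\mu_y}(\alpha-m)$ then carries~$\nu_y$ for almost every~$y$, and
Billingsley's lemma applies whenever $\nu_y\ne0$.

\smallskip
\emph{Replacing~$\nu$ by pieces of~$\mu$.}
Fix $0<\varepsilon<1$ and a much smaller $\delta>0$. Let $H_n$ be the
union, over $k\ge0$, of the cubes of generation $n+k$ whose
$\mu$-measure exceeds $a^{-n(\alpha-\delta)-ks}$. By~\eqref{sq},
\begin{equation*}
\mu(H_n)\le\sum_{k\ge0}a^{(n+k)(\tau(q)+o(1))+(q-1)(n(\alpha-\delta)+ks)}
\le a^{n(f-\alpha-(q-1)\delta)+o(n)}.
\end{equation*}
Call $Q\in\mathscr Q_n$ \emph{regular} if
$\mu(3Q\setminus H_n)\ge\mu(3Q)/2$. The other cubes of~$\mathscr Q_n$
number at most $a^{n(f-(q-1)\delta)+o(n)}$, so their total
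$\nu$-measure is exponentially small. For a regular~$Q$, let $\mu^Q$ be
the normalized restriction of~$\mu$ to $3Q\setminus H_n$. It satisfies
$\mu^Q(\ball(x,r))\le a^{\delta n+o(n)}(a^nr)^s$ for all~$x$ and~$r$.

Set $n'=\fl{(1-\varepsilon)n}$. For $R\in\mathscr Q_{n'}$, define, with
sums over the regular cubes $Q\subset R$ of generation~$n$,
\begin{equation*}
\omega_{n,R}=\sum\nu(Q)\,\mu^Q\quad\text{and}\quad
\sigma_{n,R}=\sum\bigl(\nu|_Q-\nu(Q)\,\mu^Q\bigr).
\end{equation*}
One has
\begin{equation}\label{domination}
\omega_{n,R}\le a^{n(\alpha-f)+o(n)}\mu|_{3R}.
\end{equation}
Map~$R$ onto the unit cube by a homothety and multiply~$\sigma_{n,R}$
by~$a^{n'f}$. For large~$n$, the resulting measure satisfies the
hypotheses of Lemma~\ref{energy}, with $M=a^{2\delta n}$ and with
$a^{-\varepsilon n}$ in place of~$\delta$. The bound on balls comes
from those on~$\nu$ and~$\mu^Q$, since $s<f$. The bound on the Fourier
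transform holds because each term has integral zero and is carried
by~$3Q$. Therefore
\begin{equation*}
\int\|\pi\sigma_{n,R}\|_1\dd V\le Ca^{-n'f+2\delta n-c\varepsilon n},
\end{equation*}
where $c$ depends only on $s$, $m$, and~$d$. We take
$\delta<c\varepsilon/4$, sum over~$R$, and add the contribution of the
cubes which are not regular. This shows that, for almost every~$V$,
\begin{equation*}
\sum_n\sum_{R\in\mathscr Q_{n'}}
\bigl\|\pi(\nu|_R)-\pi\omega_{n,R}\bigr\|_1<\infty.
\end{equation*}

Consider the points $x\in R$ such that the density
of~$\pi\omega_{n,R}$ at~$\pi x$ is less than $\nu_{\pi x}(R)/2$. Their
$\nu$-measure is at most twice the corresponding term of this series.
The points $x\in R$ such that $\nu_{\pi x}(R)<a^{-n'(f-m+\delta)}$ have
$\nu$-measure at most $Ca^{-n'(f+\delta)}$, which is also summable
over~$n$ and~$R$. By the Borel-Cantelli lemma and~\eqref{domination},
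for $\nu$-almost every~$x$ and large~$n$, the cube
$R\in\mathscr Q_{n'}$ containing~$x$ satisfies
\begin{equation*}
\mu_{\pi x}(3R)\ge a^{-n(\alpha-f)-n'(f-m+\delta)-o(n)}.
\end{equation*}
So the upper exponent of~$\mu_{\pi x}$ at~$x$ is at most
$(\alpha-f)/(1-\varepsilon)+f-m+\delta$. Letting $\varepsilon$
and~$\delta$ tend to~0 along a sequence ends the proof.
\end{proof}

\end{document}
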